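# Sampling the Wiener Process over a Channel with Random Delay: The Cost of Finite Packets

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Wiener process is tracked in real time through a queue with i.i.d. service times, under a sampling rate constraint. Sun, Polyanskiy, and Uysal found the minimum mean square error when every packet holds a real-valued sample and a time stamp. We let a packet hold one of $M$ symbols and no time stamp, and we optimize over all causal samplers, encoders, and estimators. If the service time distribution is singular, the error of real-valued packets can be approached with $M=1$. For every other distribution, each finite $M$ is strictly worse, and the excess error has order exactly $M^{-2}$. If the distribution has no atoms, the excess is $(\Gamma+o(1))M^{-2}$ with an explicit constant $\Gamma$. It is attained by a sampler that applies two thresholds, one to the estimation error and one to the quantization error. We also obtain the causal distortion-rate function of the Wiener process over a queue when time stamps are free.

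## I. Introduction

A remote monitor learns about a moving signal from packets that take a random time to arrive. For a Wiener signal and a first-in, first-out (FIFO) queue, Sun, Polyanskiy, and Uysal [1] determined the best sampler. It waits until the server is idle and the estimation error has reached a threshold $\sqrt\beta$. We denote the resulting mean square error (MSE) by $\mathsf{mse}_{\rm opt}$.

Each packet in [1] contains two real numbers, whereas a digital packet contains finitely many bits. Without delay this makes no difference, because every sample lies on the threshold and its sign describes it completely [5]. With delay, the signal can move far beyond the threshold while the server is busy, so the next sample has a continuous distribution. Random delay also blurs the information carried by the sampling time.

We study the least error $\mathsf{mse}_M$ achievable with $M$ symbols per packet and no time stamps. The contributions are as follows.

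- We determine when real-valued packets are unnecessary. The equality $\mathsf{mse}_M=\mathsf{mse}_{\rm opt}$ holds for some finite $M$ if and only if the service time distribution is singular with respect to Lebesgue measure. It then holds for all $M\ge1$.
- For every other distribution with a finite second moment, $\mathsf{mse}_M-\mathsf{mse}_{\rm opt}$ has order $M^{-2}$. We find the exact constant for all distributions without atoms. The converse allows arbitrary use of timing and silence, and it does not assume regenerative policies.
- The asymptotically optimal sampler departs from the rule of [1]. When it finds the error beyond the threshold, it waits briefly for the signal to approach a codepoint. This wait lowers the leading constant.
- With free time stamps and $R$ bits per unit time, the infimum of the MSE is $\mathsf{mse}_{\rm opt}$ at sampling rate $R$, for every delay distribution.

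Section II reviews earlier work, and Section III formulates the problem. Section IV states the results. Section V proves them, with details in the appendices.

## II. Related Work

The result of [1] has been extended to Ornstein–Uhlenbeck sources [2], unknown delay statistics [3], and unreliable channels [4], all with real-valued samples.

The closest work on finite packets is by Guo and Kostina [5]. They showed that one-bit sign-of-innovation coding is optimal without delay and with a fixed delay. They also observed that this code cannot simply be attached to the sampler of [1] when the delay is random. A scheme with moving thresholds and optimized codeword lengths is analyzed in [6]. I know of no earlier characterization of the cost of finite packets over a queue with random service times.

Packet timing has been used to carry information through queues [7] and in control loops [8]–[10]. Estimators that exploit silence are studied in, e.g., [11].

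Several ideas below come from earlier work. The Lagrangian and the stopping function $V$ are, up to normalization, those of [1]. Rearrangement arguments for remote estimation go back to Hajek, Mitzel, and Yang [12] and to Lipsa and Martins [13]. We use a continuous-time version and keep its remainder terms. The cube-root density of codepoints is due to Panter and Dite [14]. Our timing code uses the fact, due to Wiener and Young [15], that a singular measure is singular to almost all of its translates.

## III. System Model and Problem Formulation

### A. Sampling and Estimation Policies

Let $W$ be a standard Wiener process. Packet $i$ is generated at time $S_i$, carries a symbol $U_i\in\{1,\dots,M\}$, and is delivered at time $D_i$ by a non-preemptive FIFO server. The service times $Y_i$ are i.i.d. with law $\mu$ and are independent of $W$. We assume
$$m=\mathbb E[Y]>0,\qquad \mathbb E[Y^2]<\infty,$$
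and set $S_0=D_0=Y_0=0$.

The sampler observes $W$ and the deliveries causally. The estimator observes only delivery times and symbols, and $\hat W_t$ is any measurable causal function of them. The two terminals may share an independent random seed. A *scheme* is a choice of sampler, symbols, and estimator with $\mathbb E[D_n]<\infty$ for all $n$.

A packet that waits in the queue could instead be generated, with the same symbol, when its service starts. The estimator would see no difference, and $S_i$ would only increase. We therefore assume
$$S_{i+1}=D_i+Z_i,\qquad D_{i+1}=S_{i+1}+Y_{i+1},\qquad Z_i\ge0 .$$
Let $\mathcal A_i$ be the sampler's information at time $S_i$, and put
$$\xi_i=W_{D_i}-W_{S_i},\qquad t_i=D_i-D_{i-1}=Z_{i-1}+Y_i .$$
Given $\mathcal A_i$ and $Y_i$, the variable $\xi_i$ is $N(0,Y_i)$, and $Z_i$ is a stopping time for the Wiener process $W_{D_i+s}$. Until the next delivery, $\hat W_{D_i+t}=a_i(t)$, where the path $a_i$ is a function of the seed and $(D_j,U_j)_{j\le i}$. This form includes every use of silence.

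### B. Optimal Sampling Problem

For $0<f_{\max}\le\infty$, define
$$\mathsf{mse}_M=\inf\ \limsup_{n\to\infty}\frac{\mathbb E\int_0^{D_n}(W_t-\hat W_t)^2dt}{\mathbb E[D_n]}\quad\text{s.t.}\quad\liminf_{n\to\infty}\frac{\mathbb E[S_n]}n\ge\frac1{f_{\max}},\tag{1}$$
where the infimum is over all schemes. This criterion is discussed in [1, Sec. III-B]. It equals the time-average MSE for the regenerative policies considered there.

## IV. Optimal Sampling Policies

### A. Real-valued Packets

For $b>0$, let
$$\ell(b)=\mathbb E[\max(b,W_Y^2)],\qquad \lambda(b)=\tfrac16\big(2b\,\ell(b)-\mathbb E[\max(b^2,W_Y^4)]\big).$$

**Theorem 1** ([1, Theorem 1])**.** *Suppose that packets carry $(S_i,W_{S_i})$, the estimator holds the last sample, and sampling policies are regenerative. Then $S_{i+1}=\inf\{t\ge D_i:|W_t-W_{S_i}|\ge\sqrt\beta\}$ is optimal, where*
$$\ell(\beta)=\max\Big(\frac1{f_{\max}},\frac{\mathbb E[\max(\beta^2,W_Y^4)]}{2\beta}\Big).$$
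*Its error is $\mathsf{mse}_{\rm opt}=\mathbb E[\max(\beta^2,W_Y^4)]/(6\ell(\beta))+m$.*

Write $\ell=\ell(\beta)$, $\lambda=\lambda(\beta)$, and $c=\beta/3+m$. Then $\beta>0$, $\lambda'(b)=\ell(b)/3$, and
$$\mathsf{mse}_{\rm opt}=c-\lambda/\ell,\qquad\lambda\ge0,\qquad \ell\ge1/f_{\max},\qquad\lambda(\ell-1/f_{\max})=0.\tag{2}$$

### B. Finite Packets

Let $\mu=\mu_{\rm ac}+\mu_{\rm s}$ be the decomposition into absolutely continuous and singular parts. Let $\nu$ be one minus the total mass of the atoms of $\mu$, and let $\gamma_y$ be the $N(0,y)$ density. Define
$$g(x)=(\beta/3-x^2)1_{\{x^2<\beta\}},\qquad r(x)=(x^2-\beta/3)1_{\{x^2\ge\beta\}},$$
$$k(y)=m+\mathbb E[g(W_y)],\qquad\kappa=\int k\,d\mu_{\rm ac},\qquad w(\kappa,r)=\kappa\Big(1-\frac{\kappa^2}{(\kappa+r)^2}\Big),$$
and
$$\Gamma=\frac1{12\,\ell}\int_{(0,\infty)}\Big(\int_{x^2\ge\beta}\big[\gamma_y(x)\,w(\kappa,r(x))\big]^{1/3}dx\Big)^3\mu(dy).\tag{3}$$

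**Theorem 2.** *Let $\mathbb E[Y]>0$, $\mathbb E[Y^2]<\infty$, and $0<f_{\max}\le\infty$.*

*(a) If $\mu$ is singular, then $\mathsf{mse}_M=\mathsf{mse}_{\rm opt}$ for every $M\ge1$.*

*(b) If $\mu$ is not singular, then $\mathsf{mse}_M>\mathsf{mse}_{\rm opt}$ for every finite $M$, and*
$$0<\nu\Gamma\le\liminf_{M\to\infty}M^2(\mathsf{mse}_M-\mathsf{mse}_{\rm opt})\le\limsup_{M\to\infty}M^2(\mathsf{mse}_M-\mathsf{mse}_{\rm opt})\le\Gamma .$$

*In particular, for every $\mu$ without atoms,*
$$\mathsf{mse}_M=\mathsf{mse}_{\rm opt}+\frac{\Gamma}{M^2}+o(M^{-2}).$$

*Proof.* See Section V. ∎

The terms in (3) have simple meanings. A small quantization error $e$ costs about $\kappa e^2$ in the next cycle. Only $\mu_{\rm ac}$ enters $\kappa$, because a service time from the singular part lets the arrival time reveal the sample. Waiting at error $x$ beyond the threshold costs $r(x)$ per unit time. The best compromise is to wait until the signal is within $\theta\Delta/2$ of a codepoint, where $\Delta$ is the local spacing and $\theta=r/(\kappa+r)$. This replaces $\kappa$ by the smaller weight $w$.

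Since $w\le\kappa$ and $(\int\gamma_y^{1/3})^3=6\sqrt3\pi y$, we have $\Gamma\le\frac{\sqrt3\pi}{2}\kappa m/\ell<\infty$.

If $\mu$ has both atoms and an absolutely continuous part, Theorem 2 gives the exact order but determines the constant only up to the factor $\nu$.

### C. Free Time Stamps

**Corollary 1.** *If the estimator also receives $S_i$ with packet $i$, then the infimum in (1) is $\mathsf{mse}_{\rm opt}$ for every $\mu$ and every $M\ge1$.*

*Suppose instead that each time-stamped packet carries a nonempty binary word, and the only constraint is $\limsup_n\mathbb E[\text{bits in the first }n\text{ packets}]/\mathbb E[D_n]\le R$. Then the infimum of the MSE is $\mathsf{mse}_{\rm opt}$ with $f_{\max}=R$.*

The second statement gives the distortion-rate function for the coding model of [5] with the queue of [1]. It is a statement about the infimum, and we do not claim that one scheme attains it.

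## V. Proof of Theorem 2

The proof has four steps. First, we write the excess error as a sum of nonnegative terms, one per delivery. Second, we solve a stopping problem between two neighboring codepoints. Third, we show that every scheme pays the cost of this problem. Fourth, we construct a matching scheme.

### A. Decomposition of the Excess Error

Put
$$V(x)=\tfrac16(\beta-x^2)_+^2,\qquad v(x,y)=\mathbb E[V(x+W_y)],\qquad\bar F(t)=\Pr(Y>t).$$
The function $V$ is $C^1$, even, and nonincreasing in $|x|$, with $V''=-2g$. Thus $v(\cdot,y)$ is even and is largest at $0$, and $\partial_x^2v(0,y)=-2(k(y)-m)$. It follows that $m\le k\le m+\beta/3$. Define
$$\Lambda_i=\int_0^\infty\bar F(t)\,(W_{S_i}-a_i(t))^2dt,$$
$$\delta_i=\Lambda_i+v(0,Y_i)+\int_0^{Z_i}\Big(\int(W_{D_i+s}-a_i(s+y))^2\mu(dy)-\frac\beta3\Big)ds .$$

**Lemma 1.** *There is a constant $C_0$ such that every scheme satisfies*
$$\mathbb E\int_0^{D_n}(W_t-\hat W_t)^2dt=c\,\mathbb E[D_n]-\lambda n+\sum_{i=0}^{n-1}\mathbb E[\delta_i]+C_0.\tag{4}$$

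*Proof.* See Appendix A. ∎

Let $f^*$ be the symmetric decreasing rearrangement of an integrable $f\ge0$. We use Riesz's inequality $\int f_1(f_2*f_3)\le\int f_1^*(f_2^**f_3^*)$ and the contraction $\|f_1^*-f_2^*\|_1\le\|f_1-f_2\|_1$ [16, Ch. 3]. Write
$$\langle f\rangle=\int Vf^*=\int_0^{\sqrt\beta}|V'(u)|\sup_{|\Sigma|=2u}\int_\Sigma f\;du,\tag{5}$$
and let $\langle\rho\rangle=V(0)$ for a unit point mass $\rho$.

**Lemma 2.** *Let $X$ be a Wiener process whose initial law $\rho$ is a point mass or has a density. Let $Z$ be an integrable stopping time, and let $p_s$ be the density of $\Pr(X_s\in\cdot\,,Z>s)$. Put*
$$J(s)=\int_0^s\!\!\int g\,p_u^*\,dx\,du,\qquad I(s,a)=\int\big((x-a)^2-\beta/3\big)p_s\,dx+\int g\,p_s^*\,dx .$$
*Then $I(s,a)\ge0$ for all $s>0$ and $a\in\mathbb R$, and for almost every $s>0$,*
$$J(\infty)\le\langle p_s\rangle+J(s)\le\langle\rho\rangle.\tag{6}$$

*Proof.* See Appendix B. ∎

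Let $\mathcal H\subset\mathcal A_i\vee\sigma(Y_i)$ be a $\sigma$-field for which $a_i$ is measurable. Apply Lemma 2 to $X_s=W_{D_i+s}$ and $Z_i$, conditionally on $\mathcal H$. This gives
$$\mathbb E[\delta_i|\mathcal H]=T_1+T_2+T_3+T_4,\tag{7}$$
where
$$T_1=\mathbb E[\Lambda_i|\mathcal H],\qquad T_2=\mathbb E[v(0,Y_i)|\mathcal H]-\langle\rho\rangle,$$
$$T_3=\langle\rho\rangle-J(\infty)\ge0,\qquad T_4=\int_0^\infty\!\!\int I(s,a_i(s+y))\,\mu(dy)\,ds\ge0 .$$

For $\mathcal H=\mathcal A_i\vee\sigma(Y_i)$ we have $T_2=0$, so $\mathbb E[\delta_i|\mathcal H]\ge\Lambda_i\ge0$. By (2) and (4), every feasible scheme has error at least $\mathsf{mse}_{\rm opt}$. This argument does not use the size of the alphabet. It also remains valid with time stamps, since $a_i$ is still $\mathcal A_i\vee\sigma(Y_i)$-measurable.

The proofs of (4) and of $\mathbb E[\delta_i]\ge0$ work with any $b>0$ in place of $\beta$. Hence a scheme with error $\mathsf{mse}$ satisfies
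$$\liminf_{n\to\infty}\frac n{\mathbb E[D_n]}\ge\frac{b/3+m-\mathsf{mse}}{\lambda(b)}\qquad\text{for all }b>\beta.\tag{8}$$
When $\mathsf{mse}=\mathsf{mse}_{\rm opt}$, the right side tends to $1/\ell$ as $b\downarrow\beta$. For $\lambda>0$ this follows from (2), and for $\lambda=0$ it follows from $\lambda'(\beta)=\ell/3$.

### B. Optimal Stopping between Codepoints

A *gap* of a discrete set $\mathcal C\subset\mathbb R$ is an interval between two consecutive points. Let $d(x)=\operatorname{dist}(x,\mathcal C)$. For $\kappa_0,r_0>0$, put $\theta=r_0/(\kappa_0+r_0)$, and on a gap of length $\Delta$ define
$$\varphi_{r_0}(x)=\kappa_0d(x)^2-(\kappa_0+r_0)\big(d(x)-\theta\Delta/2\big)_+^2 .$$

**Lemma 3.** *Let $X$ be a Wiener process started at $x$.*

*(i) We have $0\le\varphi_{r_0}\le\kappa_0d^2$, and $\varphi_{r_0}$ is nondecreasing in $r_0$. Its integral over a gap is $w(\kappa_0,r_0)\Delta^3/12$.*

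*(ii) If $\tau$ is the first time that $d(X_s)\le\theta\Delta/2$, where $\Delta$ is the length of the gap containing $x$, then $\mathbb E[r_0\tau+\kappa_0d(X_\tau)^2]=\varphi_{r_0}(x)$.*

*(iii) If $d$ is bounded, then $\mathbb E[r_0\tau+\varphi_{r_0}(X_\tau)]\ge\varphi_{r_0}(x)$ for every bounded stopping time $\tau$.*

*Proof.* With $u=\Delta/2-d$, the subtracted term equals $(\kappa_0\Delta/2-(\kappa_0+r_0)u)_+^2/(\kappa_0+r_0)$. It decreases in $r_0$ and tends to $\kappa_0d^2$ as $r_0\downarrow0$. Its integral is $(\kappa_0+r_0)(1-\theta)^3\Delta^3/12$. This proves (i).

The function $\varphi_{r_0}$ is $C^1$, including at the midpoint of each gap. Its second derivative is $2\kappa_0$ where $d<\theta\Delta/2$ and $-2r_0$ where $d>\theta\Delta/2$. Itô's formula gives (ii) and (iii). ∎

### C. Converse

Assume $\mu_{\rm ac}\ne0$, and let $h=1/M$. Fix a compact interval $\mathcal Y\subset(0,\infty)$ with $\mu_{\rm ac}(\mathcal Y)>0$, and constants $A>\sqrt\beta$, $L>0$, and $K>3\kappa L^2/(2\beta)$. Put
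$$O_A=\{x:\sqrt\beta\le|x|\le A\},\qquad r_A=r\,1_{O_A},\qquad H=KA^2+(m+\beta/3)L^2 .$$
The terms $O(\cdot)$ and $o(\cdot)$ refer to $M\to\infty$. They may depend on these constants, but they are uniform in the scheme, the index $i$, and the conditioning.

We give the estimator the whole past up to the previous packet. For $i\ge1$, let
$$\mathcal G_i=\mathcal A_{i-1}\vee\sigma(Y_{i-1},t_i,U_i),\qquad E_i=\{Z_{i-1}\le Kh^2,\ t_i\in\mathcal Y,\ \Lambda_i\le Hh^2\}.$$
The path $a_i$ is $\mathcal G_i$-measurable. Let $q_i$ be the conditional mean of $W_{S_i}$ given $\mathcal G_i$ and the event $E_i$, with $q_i=0$ where $\Pr(E_i|\mathcal G_i)=0$. Then $q_i$ is $\mathcal G_i$-measurable. Define a waiting cost and a quantization cost by
$$B_i=1_{\{Y_i\in\mathcal Y\}}\,r_A(\xi_i)\min(Z_i,Kh^2),$$
$$Q_i=1_{\{Z_{i-1}\le Kh^2,\ t_i\in\mathcal Y\}}\,k(t_i)\min\big((W_{S_i}-q_i)^2,L^2h^2\big).$$
Note that $B_i+Q_i\le Hh^2$. The next lemma says that every scheme pays both costs.

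**Lemma 4.** *For $i\ge1$, $\ \mathbb E[\delta_i]\ge\nu\,\mathbb E[B_i]+\mathbb E[Q_i]-o(h^2)$.*

*Proof.* See Appendix C. ∎

**Lemma 5.** *For $i\ge1$, $\ \mathbb E[B_i+Q_{i+1}]\ge(\ell\,\Gamma'-o(1))h^2$. The constant $\Gamma'=\Gamma'(\mathcal Y,A,L,K)$ tends to $\Gamma$ as $K\to\infty$, $L\to\infty$, $A\to\infty$, and $\mathcal Y\uparrow(0,\infty)$, in this order.*

*Proof.* See Appendix D. ∎

These lemmas and $\nu\le1$ give
$$\liminf_n\frac1n\sum_{i<n}\mathbb E[\delta_i]\ge(\nu\ell\,\Gamma'-o(1))h^2 .$$
For the lower bound we may restrict attention to schemes whose errors tend to $\mathsf{mse}_{\rm opt}$ as $M\to\infty$. By (8), these satisfy $\liminf_n n/\mathbb E[D_n]\ge1/\ell-o(1)$. Then (2) and (4) yield
$$\mathsf{mse}_M\ge\mathsf{mse}_{\rm opt}+(\nu\Gamma'-o(1))h^2 .$$
Letting $\Gamma'\to\Gamma$ proves the lower bound in Theorem 2(b). The constant is positive because $\nu\ge\mu_{\rm ac}(\mathbb R)>0$ and $\kappa\ge m\,\mu_{\rm ac}(\mathbb R)$. Since $\mathsf{mse}_M$ is nonincreasing in $M$, the strict inequality holds for every finite $M$.

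### D. Achievability

Let $\mathcal N$ be a Lebesgue-null Borel set carrying $\mu_{\rm s}$.

**Lemma 6.** *For every $\eta>0$ there are distinct numbers $\sigma_{j,j'}\in(j\eta,(j+1)\eta)$, $j\ge0$, $j'\in\mathbb Z$, called slots, with the following property. For each slot $\sigma$, almost surely, the set of slots $\sigma'$ with $\sigma+Y-\sigma'\in\mathcal N$ is $\{\sigma\}$ if $Y\in\mathcal N$ and is empty otherwise.*

*Proof.* Fubini's theorem gives $\int\mu_{\rm s}(\mathcal N+u)\,du=0$. We can therefore choose the slots one at a time so that $\mu_{\rm s}(\mathcal N+\sigma'-\sigma)=0$ for all $\sigma\ne\sigma'$, since each choice must avoid only a null set. The measure $\mu_{\rm ac}$ vanishes on every translate of $\mathcal N$. ∎

**Timing code.** Let $h>0$ be small and $\eta=h^3$. Let $b_i\in\{\beta-h^{3/2},\beta+h^{3/2}\}$ be a deterministic sequence. The estimate is a constant $\hat w_i$ on $[D_i,D_{i+1})$, with $\hat w_0=0$. The sampler knows it and watches the error $X_s=W_{D_i+s}-\hat w_i$.

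The sampler selects a stopping time $\tau_i$ by the rules below and transmits at
$$Z_i=\sigma_{j,j'},\qquad j=\lceil\tau_i/\eta\rceil,\quad j'=\lfloor X_{\tau_i}/\eta\rfloor .$$
Thus $0<Z_i-\tau_i<2\eta$. If $Y_{i+1}\in\mathcal N$, the estimator recovers the slot from $t_{i+1}$ and sets $\hat w_{i+1}=\hat w_i+j'\eta$.

**Singular $\mu$.** Take $\tau_i=\inf\{s\ge0:X_s^2\ge b_i\}$. No symbol is needed, and $h$ is a free parameter.

**Nonsingular $\mu$.** Take $h=1/M$. Fix $0<\varepsilon<1/4$ and $A>\sqrt\beta$, and let $N=\lfloor\varepsilon M\rfloor$. For $y>0$, let $\pi_y$ be the probability density on $O_A$ proportional to $[\gamma_yw(\kappa,r)]^{1/3}$. The codebook $\mathcal C_i(y)$ consists of

- the two points $\pm\sqrt{b_i}$;
- the background points $\pm((N/j)^2-1)$, $1\le j\le N$;
- $\lfloor(1-3\varepsilon)M\rfloor$ equally spaced quantiles of $\pi_y$.

Both terminals use $\mathcal C_i(\tilde Y_i)$, where $\tilde Y_i$ is an estimate of $Y_i$ defined below. The sampler selects $\tau_i$ and a codepoint $z_i$ as follows.

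1. If $X_0^2<b_i$, it waits until $X_s^2=b_i$ and takes $z_i=X_{\tau_i}$. The symbol gives the sign of $z_i$ and the value $\tilde\tau_i$ obtained by rounding $\min(\tau_i,M^{1/4})$ down to a multiple of $M^{-1/4}$.
2. If $\sqrt{b_i}\le|X_0|\le A$, it uses Lemma 3(ii) with $\kappa_0=\kappa$ and $r_0=X_0^2-\beta/3$. The symbol names the nearest codepoint $z_i$, and $\tilde\tau_i=0$.
3. If $|X_0|>A$, it takes $\tau_i=\tilde\tau_i=0$. The symbol names the nearest codepoint $z_i$.

Rule 1 needs $O(\sqrt M)$ symbols, so $M$ symbols suffice for large $M$. The first packet always falls under rule 1. If no slot is recovered, the estimator sets $\hat w_{i+1}=\hat w_i+z_i$. In all cases $\tilde Y_{i+1}=t_{i+1}-\tilde\tau_i>0$.

**Lemma 7.** *As $h\to0$, the following hold uniformly in the sequence $(b_i)$.*

*(i) $m+\mathbb E[Z_i]=\ell(b_i)+O(h^2)$, uniformly in $i\ge1$.*

*(ii) The quantity $\limsup_n\frac1n\sum_{i<n}\mathbb E[\delta_i]$ is $O(h^3)$ if $\mu$ is singular. Otherwise it is at most $(\ell\,\Gamma_{\varepsilon,A}+o(1))h^2$, where $\Gamma_{\varepsilon,A}\to\Gamma$ as $A\to\infty$ and then $\varepsilon\to0$.*

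*Proof.* See Appendix E. ∎

We have $\ell'(\beta)=\Pr(W_Y^2<\beta)>0$. By (i), for small $h$ the mean cycle length is above $\ell$ with the larger threshold and below $\ell$ with the smaller one. Choose the larger $b_i$ exactly when $\mathbb E[D_i]<i\ell$. This defines a deterministic sequence with $\mathbb E[D_n]=n\ell+O(1)$.

The scheme is then feasible by (2). By (4), its error is
$$\mathsf{mse}_{\rm opt}+\frac1\ell\limsup_n\frac1n\sum_{i<n}\mathbb E[\delta_i].$$
Part (ii) now proves Theorem 2(a) and the upper bound in Theorem 2(b). ∎

*Proof of Corollary 1.* The lower bound was proved in Section V-A. A time stamp reveals the slot for every value of $Y$, so the scheme and analysis for singular $\mu$ apply to every $\mu$. Under the bit constraint the packet rate is at most $R$, which gives the lower bound with $f_{\max}=R$. The same scheme with one-bit words gives the upper bound. ∎

## VI. Conclusion

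The minimum error of Sun, Polyanskiy, and Uysal can be approached with a fixed finite alphabet and no time stamps exactly when the delay distribution is singular. Otherwise $M$ symbols cost an excess of order $M^{-2}$, with constant (3) when there are no atoms. Two questions remain open. One is the constant when atoms and a density are both present, where silence just after an atom may be informative. The other is the exact value of $\mathsf{mse}_M$ at a fixed $M$ for nonsingular delays.

## Appendix A: Proof of Lemma 1

Write $X_s=W_{D_i+s}$, $a=a_i$, $Z=Z_i$, and $Y'=Y_{i+1}$. Splitting the cycle at time $Y'$ gives
$$\int_0^{Z+Y'}(X_t-a(t))^2dt=\int_0^{Y'}(X_t-a(t))^2dt+\int_0^Z(X_{s+Y'}-a(s+Y'))^2ds .$$
The variable $Y'$ is independent of $(X,Z,a)$. The first term therefore has mean $\mathbb E[\Lambda_i]+m\mathbb E[Y_i]+\mathbb E[Y^2]/2$. Since $\{Z>s\}$ is known at time $s$, the second has mean
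$$\mathbb E\int_0^Z\Big(\int(X_s-a(s+y))^2\mu(dy)+m\Big)ds .$$
Subtract $c\,\mathbb E[Z+Y']$ and add $\lambda$. For $i\ge1$ the constant terms sum to $\mathbb E[Y^2]/2-\beta m/3+\lambda$. This equals $\mathbb E[V(W_Y)]=\mathbb E[v(0,Y_i)]$, because
$$6\lambda=\beta^2-\mathbb E(W_Y^2-\beta)_+^2,\qquad\mathbb E(W_Y^2-\beta)^2=3\mathbb E[Y^2]-2\beta m+\beta^2 .$$
So cycle $i$ contributes $\mathbb E[\delta_i]$. For $i=0$ the contribution differs from $\mathbb E[\delta_0]$ by a constant. Summing over $i$ gives (4). ∎

## Appendix B: Proof of Lemma 2

We have $\int(x-a)^2p_s\ge\int x^2p_s^*$ and $x^2-\beta/3+g=r\ge0$. Hence $I\ge0$.

The Markov property gives $p_{s+u}\le\gamma_u*p_s$. By (5) and Riesz's inequality,
$$\langle p_{s+u}\rangle\le\int(\gamma_u*V)\,p_s^*=\langle p_s\rangle-\int_0^u\!\!\int(\gamma_t*g)\,p_s^*\,dx\,dt .$$
Now $p_s^*\le(2\pi s)^{-1/2}$, and $\gamma_t*g\to g$ in $L^1$ as $t\downarrow0$. Thus
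$$\langle p_{s+u}\rangle-\langle p_s\rangle\le-u\int g\,p_s^*+o(u),$$
locally uniformly in $s>0$. The distributional derivative of $\langle p_s\rangle+J(s)$ is therefore nonpositive, so this function agrees almost everywhere with a nonincreasing one.

As $s\downarrow0$, we have $J(s)\to0$ and $\langle p_s\rangle\le\int(\gamma_s*V)\rho^*\to\langle\rho\rangle$, where $\rho^*$ is the point mass at $0$ if $\rho$ is a point mass. As $s\to\infty$, we have $\langle p_s\rangle\le V(0)\Pr(Z>s)\to0$, and $J(s)$ converges because $\mathbb E[Z]<\infty$. This proves (6). ∎

## Appendix C: Proof of Lemma 4

Let $\mathcal H$ reveal $\mathcal G_i$ and whether $E_i$ occurs. On the complement of $E_i$, let it also reveal $\mathcal A_i$ and $Y_i$. We prove the inequality conditionally on $\mathcal H$. All expectations in this appendix are conditional, and we drop the index $i$ from $a,\xi,Y,Z,\delta,B,Q$.

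There is nothing to prove if $\mathbb E[\delta]\ge Hh^2$. This covers the case where $E_i$ fails but $Z_{i-1}\le Kh^2$ and $t_i\in\mathcal Y$, since then $\mathbb E[\delta]\ge\Lambda_i>Hh^2$. Whenever $E_i$ fails in another way, $Q=0$. If in addition $Y\notin\mathcal Y$, then $B=0$ and the inequality again holds.

Two cases remain, both with $\mathbb E[\delta]<Hh^2$.

- The event $E_i$ occurs. Put $q=q_i$ and $\bar y=t_i$.
- The event $E_i$ fails, $Q=0$, and $Y\in\mathcal Y$. Put $q=W_{S_i}$ and $\bar y=Y$.

For a given path $a$, the condition $\Lambda_i\le Hh^2$ confines $W_{S_i}$ to an interval of length at most $2h\sqrt{H/m}$. So in both cases $e=W_{S_i}-q$ satisfies
$$\mathbb E[e]=0,\qquad|e|=O(h),\qquad|Y-\bar y|\le Kh^2,\qquad\bar y\in\mathcal Y .$$
Translate space so that $q=0$. Then $\rho=\mathbb E[\gamma_Y(\cdot-e)]$, and
$$T_1=m\,\mathbb E[e^2]+\int\bar F(t)\,a(t)^2dt.\tag{9}$$

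*Step 1: The quantization cost.* For a set $\Sigma$ of measure $2u$, let $F(x,y)=(1_\Sigma*\gamma_y)(x)$. Its derivatives of order at most three are bounded uniformly in $\Sigma$, for $y$ near $\mathcal Y$. Taylor expansion of the odd part gives
$$F(e,Y)=\tfrac12\big(F(e,Y)+F(-e,Y)\big)+e\,\partial_xF(0,\bar y)+O(h^3).$$
For $e^2\le Y$, the density $\frac12(\gamma_Y(x-e)+\gamma_Y(x+e))$ is even and nonincreasing in $|x|$. Indeed, its logarithmic derivative is $-x/Y+(e/Y)\tanh(xe/Y)\le0$ for $x\ge0$. The first term above is therefore at most $(1_{[-u,u]}*\gamma_Y)(e)$. The second term has mean zero.

Take expectations, then the supremum over $\Sigma$, and apply (5). We obtain
$$\langle\rho\rangle\le\mathbb E[v(e,Y)]+O(h^3)=\mathbb E[v(0,Y)]-(k(\bar y)-m)\,\mathbb E[e^2]+O(h^3).$$
Together with (9), this gives
$$T_1+T_2\ge k(\bar y)\,\mathbb E[e^2]-O(h^3)\ge\mathbb E[Q]-O(h^3).\tag{10}$$
It also gives $T_2\ge-O(h^3)$. Hence (7) implies $T_1=O(h^2)$ and $T_3=O(h^2)$.

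*Step 2: Few paths inside the threshold stop early.* Let $\gamma=\gamma_{\bar y}$ and $\Omega=(-\sqrt\beta,\sqrt\beta)$. For almost every $s\le Kh^2$, (6) gives
$$\langle p_s\rangle\ge\langle\rho\rangle-T_3-J(s)=\langle\gamma\rangle-O(h).$$
We have $p_s\le\gamma_s*\rho$ and $\|\gamma_s*\rho-\gamma\|_1=O(h)$. So $\tilde p=\min(p_s,\gamma)$ satisfies $\|p_s-\tilde p\|_1=O(h)$. It follows that $\tilde p^*\le\gamma$ and $\int V(\gamma-\tilde p^*)=O(h)$. Since $V>0$ on $\Omega$ and $\gamma$ is bounded,
$$\int_\Omega(\gamma-\tilde p^*)=o(1).$$
With $\alpha=\gamma(\sqrt\beta)$, equimeasurability gives
$$\int_\Omega\min(\gamma-\tilde p,\gamma-\alpha)=\int(\gamma-\alpha)_+-\int(\tilde p^*-\alpha)_+\le\int_\Omega(\gamma-\tilde p^*)=o(1).$$
On compact subsets of $\Omega$, the function $\gamma-\alpha$ is bounded away from zero, uniformly in $\bar y\in\mathcal Y$. Hence $\int_\Omega(\gamma-\tilde p)=o(1)$. Both $p_s$ and $p_s^*$ are therefore within $o(1)$ of $\gamma$ in $L^1(\Omega)$.

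Fix a small $\epsilon>0$, and let $|a'|\le\epsilon$. In $I(s,a')$, the contributions of $\Omega$ cancel up to $C\epsilon+o(1)$, where $C$ does not depend on $\epsilon$. The contribution of $\{|x|>A\}$ is nonnegative. Thus
$$I(s,a')\ge\mathbb E[r_A(X_s)1_{\{Z>s\}}]-C\epsilon-o(1)\ge\mathbb E[r_A(\xi)1_{\{Z>s\}}]-C\epsilon-o(1).\tag{11}$$
The last step holds because $\mathbb E|X_s-\xi|=O(h)$, $\xi$ has a bounded density, and $r_A$ is bounded and piecewise continuous.

*Step 3: Silence does not reduce the waiting cost.* Let $\mu_0$ be the nonatomic part of $\mu$, which has mass $\nu$. Choose $u$ with $0<\mu_0(u,\infty)\le\epsilon$. By (9) and $T_1=O(h^2)$, the set $\{t\le u:|a(t)|>\epsilon\}$ has Lebesgue measure $O(h^2)$. Fubini's theorem gives
$$\int_0^{Kh^2}\mu_0\{y:|a(s+y)|>\epsilon\}\,ds\le Kh^2\mu_0(u-Kh^2,\infty)+O(h^2)\sup_t\mu_0[t-Kh^2,t].$$
Because $\mu_0$ has no atoms, the right side is at most $(K\epsilon+o(1))h^2$.

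In $T_4$, use (11) for the $\mu_0$-part of the pairs $(s,y)$ with $s\le Kh^2$ and $|a(s+y)|\le\epsilon$. Use $I\ge0$ everywhere else. This yields
$$T_4\ge\nu\,\mathbb E[r_A(\xi)\min(Z,Kh^2)]-(C'\epsilon+o(1))h^2,$$
with $C'$ independent of $\epsilon$. Since $\epsilon$ is arbitrary, $T_4\ge\nu\,\mathbb E[B]-o(h^2)$. Combining this with (7) and (10) proves the lemma. ∎

## Appendix D: Proof of Lemma 5

Condition on $\mathcal A_i$ and $Y_i=y\in\mathcal Y$. Put $X_s=W_{D_i+s}-W_{S_i}$ and $Z=Z_i$, so that $X_0\sim N(0,y)$.

The variable $q_{i+1}-W_{S_i}$ is now a measurable function of $(t_{i+1},U_{i+1})$. For each value $t$ of $t_{i+1}$, it lies in a nonrandom set $\mathcal C(t)$ of at most $M$ points. Let $\mu'$ be the density of $\mu_{\rm ac}$. Since $Y_{i+1}$ is independent of $\mathcal A_{i+1}$,
$$\mathbb E[Q_{i+1}|\mathcal A_{i+1}]\ge1_{\{Z\le Kh^2\}}\int_{\mathcal Y}\mu'(t-Z)\,k(t)\min\big(\operatorname{dist}(X_Z,\mathcal C(t))^2,L^2h^2\big)dt .$$
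Translation is continuous in $L^1$, so replacing $\mu'(t-Z)$ by $\mu'(t)$ changes this by $o(h^2)$.

Put $\kappa_0=\int_{\mathcal Y}k\mu'$, and average over $t$ with the density $k\mu'/\kappa_0$. It suffices to bound
$$\Psi=\mathbb E\big[r_A(X_0)\,\tau+\kappa_01_{\{Z\le Kh^2\}}d(X_\tau)^2\big],\qquad\tau=\min(Z,Kh^2),$$
for each fixed $t$. Here $d$ is the distance to $\mathcal C=\mathcal C(t)\cup Lh\mathbb Z$, so that $d\le\min(\operatorname{dist}(\cdot,\mathcal C(t)),Lh)$.

Given $X_0=x\in O_A$, Markov's inequality gives
$$\mathbb E\big[\kappa_01_{\{Z>Kh^2\}}d(X_\tau)^2\big]\le(\kappa_0L^2/K)\,\mathbb E[\tau].$$
Let $\tilde r(x)=r(x)-\kappa_0L^2/K$, which is positive on $O_A$. Lemma 3(i) and (iii) give
$$\Psi\ge\int_{O_A}\gamma_y(x)\,\varphi_{\tilde r(x)}(x)\,dx .$$

The gaps contained in $O_A$ cover it up to measure $4Lh$, and their number $n_0$ is at most $M(1+2A/L)+1$. Let $\Delta_j$ be their lengths, and let $\omega_j=\inf\gamma_y\cdot w(\kappa_0,\inf\tilde r)$, with infima over gap $j$. By Lemma 3(i) and Hölder's inequality,
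$$\Psi\ge\frac1{12}\sum_j\omega_j\Delta_j^3\ge\frac{\big(\sum_j\omega_j^{1/3}\Delta_j\big)^3}{12\,n_0^2}.$$
The last sum is a Riemann sum with mesh at most $Lh$. It converges uniformly in $y\in\mathcal Y$ and in the codebook. The lemma therefore holds with
$$\ell\,\Gamma'=\frac1{12(1+2A/L)^2}\int_{\mathcal Y}\Big(\int_{O_A}\big[\gamma_y\,w(\kappa_0,\tilde r)\big]^{1/3}dx\Big)^3\mu(dy).$$
Dominated convergence gives the stated limit. ∎

## Appendix E: Proof of Lemma 7

Let $e_i=W_{S_i}-\hat w_i$. In cycle $i$ we have $X_0=e_i+\xi_i$, which is $N(e_i,Y_i)$ given $\mathcal A_i$ and $Y_i$.

*Step 1: The errors are small.* If $\mu$ is singular, then $\mathbb E[e_i^2]=O(\eta)$ by construction. Suppose that $\mu$ is not singular. For large $M$, the background points ensure
$$d(x)\le\frac{3(1+|x|)^{3/2}}N,\qquad d(x)\le O(N^{-1/4})+\big(|x|-\sqrt N/8\big)_+ .\tag{12}$$
For the first bound, the gap between the background points $j+1$ and $j$ has length at most $6N^2/(j+1)^3$, and $1+|x|\ge N^2/(j+1)^2$ on it. Beyond the last point, $d(x)\le1+|x|$ and $1+|x|\ge N^2$. The second bound follows from the first when $|x|\le\sqrt N$. Otherwise it follows from the existence of a background point in $[\sqrt N/8,\sqrt N]$.

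Let $e_{i+1}^\circ=W_{D_i+\tau_i}-\hat w_{i+1}$ be the error before the slot delay. Each rule gives $|e_{i+1}^\circ|\le d(X_0)+\eta$. Also,
$$X_0=e_i^\circ+\sqrt{Z_{i-1}-\tau_{i-1}+Y_i}\;\chi_i,$$
where the $\chi_i$ are i.i.d. standard normal and independent of the service times. By (12), $|e_i^\circ|$ is at most $o(1)$ plus a term stochastically dominated by the all-time maximum of a random walk with steps
$$\sqrt{1+Y_i}\,|\chi_i|+1-\sqrt N/8 .$$

A random walk with negative drift and steps of finite fourth moment has a maximum with finite third moment [17]. This applies for large $N$, since $\mathbb E[Y^2]<\infty$. The maximum decreases to $0$ as $N\to\infty$. Dominated convergence gives $\sup_i\mathbb E|e_i|^3\to0$. The first bound in (12) then gives $\sup_i\mathbb E[e_i^2]=O(h^2)$.

*Step 2: Cycle lengths.* Gaps meeting $[-A,A]$ have length $O(h)$, so rule 2 has mean waiting time $O(h^2)$. Hence, for both schemes,
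$$\mathbb E[Z_i]=\mathbb E(b_i-X_0^2)_++O(h^2).$$
For a centered Gaussian $\xi$ and a constant $e$,
$$\mathbb E(b-\xi^2)_+-e^2\le\mathbb E(b-(e+\xi)^2)_+\le\mathbb E(b-\xi^2)_+ .$$
The left inequality holds because $\max(b,x^2)$ is even and convex. The right one holds by symmetric unimodality. Since $\ell(b)=m+\mathbb E(b-W_Y^2)_+$, part (i) follows.

*Step 3: The cost of a packet.* Let $G(e,y)=me^2+v(0,y)-v(e,y)$. Itô's formula for $V$ gives
$$\mathbb E[\delta_i]=\mathbb E\Big[G(e_i,Y_i)+V(X_{Z_i})+\int_0^{Z_i}r(X_s)\,ds\Big].$$
The function $G$ has a bounded second derivative in $e$, and $0\le G\le Ce^2$. By dominated convergence,
$$\bar G(e):=\int G(e,y)\,\mu_{\rm ac}(dy)=\kappa e^2+o(e^2)\qquad\text{as }e\to0 .$$

In the sum over $i$, group $G(e_{i+1},Y_{i+1})$ with the last two terms of cycle $i$. The slot delay adds a centered Gaussian increment of variance at most $2\eta$, so it changes the expected cost by $O(\eta)$. The event $Y_{i+1}\in\mathcal N$ contributes $O(\eta)$ to $\mathbb E[G(e_{i+1},Y_{i+1})]$. Up to $O(h^3)$, it remains to bound the mean of
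$$V(X_{\tau_i})+\int_0^{\tau_i}r(X_s)\,ds+\bar G(X_{\tau_i}-z_i),\tag{13}$$
where the last term is absent if $\mu$ is singular.

We always have $X_{\tau_i}^2\ge b_i$, so $V(X_{\tau_i})\le h^3/6$. Starting inside the threshold, the integral in (13) has mean $O(h^3)$. Indeed, the Green function of $(-\sqrt{b_i},\sqrt{b_i})$ is at most $2(\sqrt{b_i}-|x|)$ at $x$, and $r$ vanishes in this interval outside strips of width $O(h^{3/2})$ at its ends. This proves (ii) for singular $\mu$.

For nonsingular $\mu$, the conditional mean of (13) given $X_0=x$ and the codebook is at most

- $O(h^3)$ under rule 1;
- $(1+o(1))\,\varphi_{x^2-\beta/3}(x)+O(h^3)$ under rule 2, by Lemma 3(ii);
- $C\varepsilon^{-2}h^2(1+|x|)^3$ under rule 3, by (12), with $C$ independent of $\varepsilon$ and $A$.

In every case it is $O(h^2)(1+|x|)^3$.

*Step 4: Averaging.* The difference $\tilde Y_i-Y_i=Z_{i-1}-\tilde\tau_{i-1}$ tends to $0$ in probability, uniformly in $i$. Under rule 1 this follows from $\mathbb E[\tau_{i-1}]\le b_{i-1}$, and under the other rules from $\mathbb E[\tau_{i-1}]=O(h^2)$. By Step 1, $e_i\to0$ in $L^3$ uniformly in $i$.

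Since $\mathbb E|W_Y|^3<\infty$, the bound $O(h^2)(1+|X_0|)^3$ supplies uniform integrability. We may therefore restrict $Y_i$ to a compact subset of $(0,\infty)$, with $e_i$ and $\tilde Y_i-Y_i$ tending to zero. An atom at $Y_i=0$ contributes $o(h^2)$, because rule 1 then applies with probability tending to one.

Given $Y_i=y$, the gaps near $x\in O_A$ have length at most $(1+o(1))h/((1-3\varepsilon)\pi_y(x))$. The exceptions are a bounded number of gaps at the endpoints of $O_A$, which contribute $O(h^3)$. By Lemma 3(i), rule 2 contributes at most
$$\frac{(1+o(1))h^2}{12(1-3\varepsilon)^2}\int_{O_A}\frac{\gamma_y\,w(\kappa,r)}{\pi_y^2}\,dx=\frac{(1+o(1))h^2}{12(1-3\varepsilon)^2}\Big(\int_{O_A}[\gamma_y\,w(\kappa,r)]^{1/3}dx\Big)^3 .$$
Averaging over $y$ and adding rule 3 proves (ii) with
$$\Gamma_{\varepsilon,A}=\frac{\Gamma}{(1-3\varepsilon)^2}+\frac C{\ell\varepsilon^2}\,\mathbb E\big[(1+|W_Y|)^31_{\{|W_Y|\ge A\}}\big].\qquad∎$$
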